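\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb,amsthm,amsmath,bm,cite,times}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\d{{\rm d}}
\def\ddt{\frac{\d}{\d t}}
\def\e{\mathrm{e}}
\def\dive{\mathrm{div}\,}
\def\V{\mathbf{V}}
\def\H{\mathbf{H}}
\def\A{\mathbf{A}}
\def\n{\mathbf{n}}
\def\uu{\bm{u}}
\def\vv{\bm{v}}
\def\ww{\bm{w}}
\def\zz{\bm{z}}
\def\f{\bm{f}}
\def\UU{\bm{U}}
\def\vp{\varphi}
\def\HH{\mathcal{H}}
\def\GG{\mathcal{G}}

\begin{document}

\title[A short proof of uniqueness for the NSCH system]
{A short proof of uniqueness for \\ the Navier-Stokes-Cahn-Hilliard system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
Model H couples the Navier-Stokes and Cahn-Hilliard equations to describe a mixture of two incompressible fluids. Giorgini, Miranville and Temam proved that its weak solutions are unique in a bounded smooth planar domain, for unmatched viscosities and the logarithmic potential. We give a shorter proof of this theorem. A coercivity inequality for the viscous term puts all the errors in a form controlled by one elementary product estimate. No estimate of a pressure is needed, nor any regularity beyond the definition of weak solution. The argument applies to Lipschitz viscosities and semiconvex potentials, singular or not. It also yields continuous dependence on the data and the uniqueness of strong solutions in three dimensions.
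\end{abstract}

\maketitle

\section{Introduction}
\label{S1}

\noindent
Model H \cite{HH,GPV} describes two viscous incompressible fluids of equal density which are separated by a thin transition layer. Its unknowns are the velocity $\uu$, the pressure $\pi$, the difference $\vp$ of the two concentrations and the chemical potential $\mu$. In a bounded smooth domain $\Omega\subset\mathbb{R}^d$, $d=2,3$, they solve the Navier-Stokes-Cahn-Hilliard (NSCH) system
\begin{equation}
\label{system}
\begin{cases}
\partial_t \uu+(\uu \cdot \nabla) \uu-\dive (\nu(\vp)D\uu)+\nabla \pi= \mu \nabla \vp,\\
\dive \uu=0, \\
\partial_t \vp+ \uu \cdot \nabla \vp = \Delta \mu, \\
\mu= -\Delta \vp+ \Psi'(\vp),
\end{cases}
\quad \text{in } \Omega\times (0,T),
\end{equation}
together with
\begin{equation}
\label{bcic}
\begin{cases}
\uu =\mathbf{0},\quad \partial_\n \mu=\partial_\n \vp=0, &\text{on } \partial \Omega \times (0,T),\\
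\uu(0)=\uu_0,\quad \vp(0)=\vp_0, &\text{in } \Omega.
\end{cases}
\end{equation}
We write $D\uu$ for the symmetric part of $\nabla\uu$ and $\n$ for the exterior normal. The viscosity $\nu$ depends on $\vp$ unless the two fluids are equally viscous, and the potential of physical interest is
\begin{equation}
\label{log}
\Psi(z)= \frac{\theta}{2} \Big((1+z)\log(1+z)+(1-z)\log(1-z)\Big)-\frac{\theta_0}{2} z^2,
\quad 0<\theta<\theta_0.
\end{equation}

Global weak solutions were constructed by Boyer \cite{B} for regular potentials and by Abels \cite{A} for \eqref{log}. Their uniqueness in two dimensions is the principal result of Giorgini, Miranville and Temam \cite[Theorem 3.1]{GMT}. These authors measure the difference of two solutions in dual norms, by testing with the inverses of the Stokes and Neumann operators. The resulting inequality has seven remainder terms, which they estimate one at a time with three tools:
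\begin{itemize}
\item[(a)] an interpolation estimate for the pressure of the Stokes problem;
\item[(b)] the additional regularity $\vp\in L^4(0,T;H^2(\Omega))\cap L^2(0,T;W^{2,3}(\Omega))$, which comes from the $L^p$ theory of an elliptic problem with singular nonlinearity;
\item[(c)] the Brezis-Gallouet inequality \cite{BG} and a logarithmic Gronwall lemma of Li and Titi \cite{LT}, or else a logarithmic product estimate and Osgood's argument.
\end{itemize}
The method has since been extended to systems with chemotaxis \cite{He} and with thermal effects \cite{Chen,CW}. An $L^4$ version of (a) was obtained in \cite{GGW} and is used in \cite{Chen}. We know of no earlier proof of the theorem which does without (a) and (b).

Our purpose is to give such a proof. The new ingredient is the inequality
\begin{equation}
\label{key}
(aD\uu,D\A^{-1}\uu)\geq c\|\uu\|^2-C\big\||\nabla a|\,\uu\big\|\,\|\nabla\A^{-1}\uu\|,
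\end{equation}
where $\A$ is the Stokes operator, $a$ is a variable viscosity, and all norms are those of $L^2(\Omega)$. It shows that the variation of the viscosity costs no more than a convective term with drift $\nabla a$. Every remainder is then controlled by the $L^2$ norm of a product of two $H^1$ functions. The product estimate, which \cite{GMT} applies to one of the seven terms, now handles all of them, so (a), (b) and the separate estimates disappear. We obtain the following results:
\begin{itemize}
\item[$1.$] For $d=2$, weak solutions are unique and depend continuously on the data in dual norms. One proof covers singular and regular potentials (cf. \cite[Theorem 3.1, Remark 3.3 and Proposition 3.5]{GMT}).
\item[$2.$] For $d=3$, strong solutions are unique (cf. \cite[Theorem 5.1]{GMT}).
\end{itemize}
The existence of strong solutions and the separation property are the subject of other theorems of \cite{GMT}, which we do not revisit.

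Several ideas are borrowed. The choice of dual norms is that of \cite{GMT}; comparing solutions below the energy level was used earlier for other fluid models, e.g., in \cite{LTX,LT}. The proof of \eqref{key} combines Green's formula with a trace inequality, as does the proof of (a) in \cite[Lemma B.2]{GMT}. Our product estimate is an additive form of \cite[Proposition C.1]{GMT}, and we prove it by the frequency splitting of \cite{BG}. Keeping a free parameter until the last step goes back to Yudovich \cite{Y}. No result of these papers is assumed here. Besides basic facts on Sobolev spaces, we use only the Helmholtz decomposition and the $H^2$ regularity of the Stokes and Neumann problems with constant coefficients.
\smallskip

\textbf{Plan of the paper.} Section \ref{S2} fixes the setting. The two-dimensional theorem is proved in Section \ref{S3}, and the three-dimensional one in Section \ref{S4}. Appendices \ref{SA} and \ref{SB} contain the proofs of \eqref{key} and of the product estimate.

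\section{Preliminaries}
\label{S2}

\subsection{Notation and Function Spaces}
The symbols $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(\Omega)$, for scalar, vector and matrix fields alike. We put $V=H^1(\Omega)$ and use $\|\cdot\|_V$ for the $H^1$ norm of any such field. The mean of $f$ is $\overline f$. The closures in $L^2$ and in $H^1$ of the smooth, compactly supported, solenoidal fields are $\H_\sigma$ and $\V_\sigma$. By the Helmholtz decomposition, the orthogonal complement of $\H_\sigma$ in $L^2(\Omega)^d$ is $\{\nabla q: q\in V\}$.

For $f\in V'$ with $\overline f=0$ and for $\f\in\V_\sigma'$, the zero-mean function $A_0^{-1}f\in V$ and the field $\A^{-1}\f\in\V_\sigma$ are defined by
$$
(\nabla A_0^{-1}f,\nabla v)=\langle f,v\rangle,\quad
(\nabla\A^{-1}\f,\nabla\vv)=\langle\f,\vv\rangle,
\quad\forall\,v\in V,\ \vv\in\V_\sigma .
$$
Then $\|f\|_\ast=\|\nabla A_0^{-1}f\|$ and $\|\f\|_\sharp=\|\nabla\A^{-1}\f\|$ are Hilbert norms equivalent to the dual ones. Hence, along absolutely continuous curves in these dual spaces,
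\begin{equation}
\label{chain}
\frac12\ddt\|f\|_\ast^2=\langle\partial_t f,A_0^{-1}f\rangle,\qquad
\frac12\ddt\|\f\|_\sharp^2=\langle\partial_t\f,\A^{-1}\f\rangle .
\end{equation}
If $f\in L^2(\Omega)$ has zero mean and $\f\in\H_\sigma$, classical elliptic regularity (see \cite{BF,Temam}) gives
\begin{equation}
\label{H2}
\|A_0^{-1}f\|_{H^2(\Omega)}\leq C\|f\|,\qquad
\|\A^{-1}\f\|_{H^2(\Omega)}\leq C\|\f\|.
\end{equation}
In that case, integration by parts and density show that
\begin{equation}
\label{stokes}
(-\Delta\A^{-1}\f,\zz)=(\f,\zz),\quad\forall\,\zz\in\H_\sigma .
\end{equation}
Finally, the divergence theorem, applied to $f^2$ times a smooth extension of $\n$, yields
\begin{equation}
\label{trace}
\|f\|_{L^2(\partial\Omega)}^2\leq C\|f\|\|f\|_V,\quad\forall\,f\in V.
\end{equation}

\subsection{Main Assumptions}
Let $I\subset\mathbb{R}$ be an open interval. We suppose that
\begin{align}
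&\nu \text{ is Lipschitz on } I \text{ and } 0<2\nu_\ast\leq\nu\leq\nu^\ast, \label{Hnu}\\
&\Psi\in\mathcal{C}^1(I) \text{ and } z\mapsto\Psi'(z)+\alpha z \text{ is nondecreasing}, \label{Hpsi}
\end{align}
for some constants $\nu_\ast$, $\nu^\ast$ and $\alpha\geq0$.

\begin{remark}
The hypotheses of \cite{GMT} imply \eqref{Hnu}-\eqref{Hpsi} with $I=(-1,1)$ and $\alpha=\theta_0-\theta$. In particular, \eqref{log} is admissible. So is the polynomial $\frac14(z^2-1)^2$, with $I=\mathbb{R}$ and $\alpha=1$.
\end{remark}

\noindent
\textbf{Convention on constants.} The letters $c$ and $C$ stand for positive constants which depend only on $\Omega$, $\alpha$, $\nu_\ast$, $\nu^\ast$ and the Lipschitz constant of $\nu$.

\subsection{Weak Solutions}
For $I=(-1,1)$, the following class is that of \cite[Definition 2.2]{GMT}.

\begin{definition}
\label{weak}
Let $d=2,3$, $\uu_0\in\H_\sigma$ and $\vp_0\in V$. A weak solution to \eqref{system}-\eqref{bcic} on $[0,T]$ is a pair $(\uu,\vp)$ with initial value $(\uu_0,\vp_0)$ such that
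\begin{align*}
&\uu\in L^\infty(0,T;\H_\sigma)\cap L^2(0,T;\V_\sigma),\quad
\partial_t\uu\in L^{\frac4d}(0,T;\V_\sigma'),\\
&\vp\in L^\infty(0,T;V)\cap L^2(0,T;H^2(\Omega))\cap H^1(0,T;V'),\\
&\vp\in I \text{ a.e. in }\Omega\times(0,T),\quad
\partial_\n\vp=0 \text{ a.e. on }\partial\Omega\times(0,T),\\
&\mu=-\Delta\vp+\Psi'(\vp)\in L^2(0,T;V),
\end{align*}
and, for almost every $t$ and all $\vv\in\V_\sigma$, $v\in V$,
\begin{align*}
&\langle\partial_t\uu,\vv\rangle+((\uu\cdot\nabla)\uu,\vv)+(\nu(\vp)D\uu,D\vv)=(\mu\nabla\vp,\vv),\\
&\langle\partial_t\vp,v\rangle+(\uu\cdot\nabla\vp,v)+(\nabla\mu,\nabla v)=0.
\end{align*}
\end{definition}

\begin{remark}
We shall use the equations in their usual divergence form
\begin{align}
&\langle\partial_t\uu,\vv\rangle+(\nu(\vp)D\uu,D\vv)
=(\uu\otimes\uu+\nabla\vp\otimes\nabla\vp,\nabla\vv),\label{e1}\\
&\langle\partial_t\vp,v\rangle+(\nabla\mu,\nabla v)=(\vp\uu,\nabla v).\label{e2}
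\end{align}
For the capillary force, this follows from
$$
-\Delta\vp\nabla\vp=\tfrac12\nabla|\nabla\vp|^2-\dive(\nabla\vp\otimes\nabla\vp)
\quad\text{and}\quad (\Psi'(\vp)\nabla\vp,\vv)=0.
$$
To check the last identity, take $\chi_k\in\mathcal{C}_c(I)$ with $0\leq\chi_k\uparrow1$. The field $(\chi_k\Psi')(\vp)\nabla\vp$ is the gradient of a function in $V$, so it is orthogonal to $\vv$. Dominated convergence applies, since $\Psi'(\vp)=\mu+\Delta\vp\in L^2(\Omega)$ and $\nabla\vp$, $\vv$ belong to $L^4$. Note also that \eqref{e2} with $v=1$ shows that $\overline\vp$ is constant in time.
\end{remark}

\section{Uniqueness of Weak Solutions in Two Dimensions}
\label{S3}

\noindent
The convective and capillary fluxes in \eqref{e1}-\eqref{e2} are quadratic in $(\uu,\vp,\nabla\vp)$, so we treat this triple as a single vector. Given two weak solutions $(\uu_1,\vp_1)$ and $(\uu_2,\vp_2)$ with $\overline\vp_1=\overline\vp_2$, we set $\uu=\uu_1-\uu_2$, $\vp=\vp_1-\vp_2$, $\mu=\mu_1-\mu_2$, and
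$$
\UU_i=(\uu_i,\vp_i,\nabla\vp_i),\qquad \UU=\UU_1-\UU_2,\qquad B=1+|\UU_1|+|\UU_2|.
$$
We also define
$$
\HH=\frac12\|\uu\|_\sharp^2+\frac12\|\vp\|_\ast^2,\qquad
\GG=1+\|\UU_1\|_V+\|\UU_2\|_V .
$$
By Definition \ref{weak}, $\HH$ is absolutely continuous, $\GG\in L^2(0,T)$, and there is a number $M$ such that $\|\UU(t)\|\leq M$ for almost every $t$.

\begin{theorem}
\label{main}
Let $d=2$ and assume \eqref{Hnu}-\eqref{Hpsi}. Two weak solutions to \eqref{system}-\eqref{bcic} on $[0,T]$ with the same initial datum coincide. More generally, two weak solutions with $\overline\vp_1=\overline\vp_2$ satisfy
\begin{equation}
\label{stab}
\HH(t)\leq K\Big(\frac{\HH(0)}{K}\Big)^{\exp\left(-C\int_0^t\GG^2(s)\,\d s\right)},
\quad\forall\,t\in[0,T],
\end{equation}
where $K$ depends only on $M$ and $\Omega$.
\end{theorem}

\begin{proof}
There are three steps.
\smallskip

\noindent
\textbf{1. The energy inequality for the difference.}
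This step is valid for $d=2,3$. Let $\ww=\A^{-1}\uu$ and $\xi=A_0^{-1}\vp$, so that $2\HH=\|\nabla\ww\|^2+\|\nabla\xi\|^2$ and $(\nabla\mu,\nabla\xi)=(\mu,\vp)$. We subtract the equations of the two solutions, and test \eqref{e1} with $\ww$ and \eqref{e2} with $\xi$. The differences of the quadratic fluxes are bounded pointwise by $CB|\UU|$, and $|\nu(\vp_1)-\nu(\vp_2)|\leq C|\vp|$. Thus \eqref{chain} and the Cauchy-Schwarz inequality give
$$
\ddt\HH+(\nu(\vp_1)D\uu,D\ww)+(\mu,\vp)\leq C(\mathcal{I}_1+\mathcal{I}_2),
$$
where
$$
\mathcal{I}_1=\HH^{\frac12}\|B\UU\|,\qquad
\mathcal{I}_2=\int_\Omega|\nabla\uu_2|\,|\vp|\,|\nabla\ww|\,\d x .
$$
By \eqref{Hpsi} and $B\geq1$,
$$
(\mu,\vp)\geq\|\nabla\vp\|^2-\alpha\|\vp\|^2
=\|\nabla\vp\|^2-\alpha(\nabla\vp,\nabla\xi)
\geq\|\nabla\vp\|^2-C\mathcal{I}_1 .
$$
For almost every $t$ we have $\vp_1\in H^2(\Omega)\subset W^{1,4}(\Omega)$. Hence $a=\nu(\vp_1)$ belongs to $W^{1,4}(\Omega)$, with $|\nabla a|\leq C|\nabla\vp_1|\leq CB$, and Lemma \ref{coercive} gives
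$$
(\nu(\vp_1)D\uu,D\ww)\geq\frac{\nu_\ast}{2}\|\uu\|^2-C\mathcal{I}_1 .
$$
Since $\overline\vp=0$, the Poincar\'e inequality now leads to
\begin{equation}
\label{basic}
\ddt\HH+c\|\UU\|^2\leq C(\mathcal{I}_1+\mathcal{I}_2),\quad\text{a.e. in }(0,T).
\end{equation}

\noindent
\textbf{2. The two products.}
The definitions and \eqref{H2} imply
$$
\|B\|_V+\|\UU\|_V+\|\nabla\uu_2\|\leq C\GG,\qquad
\HH^{\frac12}+\|\vp\|_V+\|\nabla\ww\|_V\leq C\|\UU\| .
$$
We apply Lemma \ref{product}, componentwise, to $B\UU$ and to $\vp\nabla\ww$. For every $\lambda\geq1$,
\begin{align*}
\mathcal{I}_1&\leq C\HH^{\frac12}\GG\big(\sqrt\lambda\,\|\UU\|+\e^{-\lambda}\GG\big),\\
\mathcal{I}_2&\leq\|\nabla\uu_2\|\|\vp\nabla\ww\|
\leq C\GG\|\UU\|\big(\sqrt\lambda\,\HH^{\frac12}+\e^{-\lambda}\|\UU\|\big).
\end{align*}
As $\|\UU\|\leq\min\{M,\GG\}$, both right-hand sides are at most
$$
C\sqrt\lambda\,\GG\HH^{\frac12}\|\UU\|+CM\e^{-\lambda}\GG^2 .
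$$
Young's inequality turns \eqref{basic} into
\begin{equation}
\label{ode}
\ddt\HH\leq C\GG^2\big(\lambda\HH+M\e^{-\lambda}\big),\quad\forall\,\lambda\geq1 .
\end{equation}
The exceptional set of times does not depend on $\lambda$, so we may let $\lambda$ vary with $t$.
\smallskip

\noindent
\textbf{3. Conclusion.}
Since $\HH\leq CM^2$, we can fix $K\geq M$ such that $K\geq\e(\HH+1)$ on $[0,T]$. For $\delta\in(0,1)$, choose
$$
\lambda(t)=\log\frac{K}{\HH(t)+\delta}\geq1 .
$$
This function is absolutely continuous and $M\e^{-\lambda}\leq\HH+\delta$. Dividing \eqref{ode} by $\HH+\delta$, we find $\lambda'\geq-C\GG^2\lambda$. Therefore $\lambda(t)\geq\lambda(0)\exp(-C\int_0^t\GG^2\,\d s)$, that is,
$$
\HH(t)+\delta\leq K\Big(\frac{\HH(0)+\delta}{K}\Big)^{\exp\left(-C\int_0^t\GG^2(s)\,\d s\right)} .
$$
Letting $\delta\to0$ proves \eqref{stab}. If the initial data agree, then $\overline\vp_1=\overline\vp_2$ and $\HH(0)=0$, so $\HH$ vanishes identically.
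\end{proof}

\begin{remark}
In the setting of \cite{GMT}, a weak solution satisfying the energy inequality exists for all $\uu_0\in\H_\sigma$ and $\vp_0\in V$ with $\|\vp_0\|_{L^\infty(\Omega)}\leq1$ and $|\overline\vp_0|<1$ (see \cite[Theorem 1]{A}). This fact was not used above. Combined with uniqueness, it shows that $M$ and $K$ can be chosen in terms of the initial energies alone.
\end{remark}

\section{Uniqueness of Strong Solutions in Three Dimensions}
\label{S4}

\noindent
For more regular solutions, H\"older's inequality is enough to close \eqref{basic}. The class below contains the strong solutions of \cite[Theorem 5.1]{GMT}, whose initial velocity lies in $\V_\sigma$.

\begin{theorem}
Let $d=3$ and assume \eqref{Hnu}-\eqref{Hpsi}. For a given initial datum, there is at most one weak solution on $[0,T]$ with $\uu\in L^2(0,T;H^2(\Omega)^3)$ and $\vp\in L^2(0,T;W^{2,6}(\Omega))$.
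\end{theorem}

\begin{proof}
Consider two such solutions, with the notation of Section \ref{S3}. Since $\|\vp\|_{L^6(\Omega)}\leq C\|\UU\|$, we have
$$
\mathcal{I}_1+\mathcal{I}_2\leq C\mathcal{Y}\,\HH^{\frac12}\|\UU\|,
\quad\text{where}\quad
\mathcal{Y}=\|B\|_{L^\infty(\Omega)}+\|\nabla\uu_2\|_{L^3(\Omega)} .
$$
The Sobolev embeddings give $\mathcal{Y}\in L^2(0,T)$. By \eqref{basic} and Young's inequality, $\HH'\leq C\mathcal{Y}^2\HH$. As $\HH(0)=0$, Gronwall's lemma gives $\HH\equiv0$.
\end{proof}

\appendix

\section{On the Viscous Term}
\label{SA}

\noindent
Here is the precise form of \eqref{key}.

\begin{lemma}
\label{coercive}
Let $d=2,3$ and let $a\in W^{1,4}(\Omega)$ satisfy $2\nu_\ast\leq a\leq\nu^\ast$. For every $\uu\in\V_\sigma$, the field $\ww=\A^{-1}\uu$ satisfies
$$
(aD\uu,D\ww)\geq\frac{\nu_\ast}{2}\|\uu\|^2-C\big\||\nabla a|\,\uu\big\|\,\|\nabla\ww\|,
$$
where $C$ depends only on $\Omega$, $\nu_\ast$ and $\nu^\ast$.
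\end{lemma}

\begin{proof}
Put $\beta=\||\nabla a|\,\uu\|$. By \eqref{H2} and $V\subset L^4(\Omega)$, the entries of $aD\ww$ are in $H^1(\Omega)$ and those of $a\uu$ are in $H^1_0(\Omega)$. Since $D\ww$ is symmetric and $\dive D\ww=\frac12\Delta\ww$, an integration by parts gives
\begin{equation}
\label{A1}
(aD\uu,D\ww)=-(\uu,\dive(aD\ww))\geq\frac12(a\uu,-\Delta\ww)-\beta\|\nabla\ww\| .
\end{equation}
Write $a\uu=\zz+\nabla q$, with $\zz\in\H_\sigma$, $q\in V$ and $\overline q=0$. For all $v\in V$ we have $(\nabla q,\nabla v)=(a\uu,\nabla v)=-(\nabla a\cdot\uu,v)$, so $q=-A_0^{-1}(\nabla a\cdot\uu)$. Orthogonality and \eqref{H2} provide the two bounds
\begin{equation}
\label{A2}
\|\nabla q\|\leq\nu^\ast\|\uu\|,\qquad\|\nabla q\|_V\leq C\beta .
\end{equation}
The solenoidal part is coercive: by \eqref{stokes},
$$
(\zz,-\Delta\ww)=(\zz,\uu)=(a\uu,\uu)\geq2\nu_\ast\|\uu\|^2 .
$$
For the gradient part we use Green's formula, followed by \eqref{trace}, \eqref{A2} and $\|\nabla\ww\|_V\leq C\|\uu\|$:
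\begin{align*}
|(\nabla q,\Delta\ww)|
&\leq\|\nabla^2q\|\|\nabla\ww\|+\|\nabla q\|_{L^2(\partial\Omega)}\|\nabla\ww\|_{L^2(\partial\Omega)}\\
&\leq C\beta\|\nabla\ww\|+C\big(\|\uu\|\beta\big)^{\frac12}\big(\|\nabla\ww\|\|\uu\|\big)^{\frac12}\\
&\leq\nu_\ast\|\uu\|^2+C\beta\|\nabla\ww\| .
\end{align*}
Hence $(a\uu,-\Delta\ww)\geq\nu_\ast\|\uu\|^2-C\beta\|\nabla\ww\|$, and we insert this in \eqref{A1}.
\end{proof}

\begin{remark}
If $p$ is the Stokes pressure associated with $\ww$, then $(\nabla q,-\Delta\ww)=(\nabla a\cdot\uu,p)$. This is the term for which the pressure estimates of \cite{GMT,GGW} were designed. Bounding it by a Lebesgue norm of $p$ ignores that $\nabla a\cdot\uu$ is the divergence of $a\uu$. The first bound in \eqref{A2}, which contains no derivative of $a$, retains this information.
\end{remark}

\section{On Products in Two Dimensions}
\label{SB}

\begin{lemma}
\label{product}
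Let $d=2$. For all $f,g\in V$ and all $\lambda\geq1$,
$$
\|fg\|\leq C\|f\|_V\big(\sqrt\lambda\,\|g\|+\e^{-\lambda}\|g\|_V\big),
$$
where $C$ depends only on $\Omega$.
\end{lemma}

\begin{proof}
Extend $f$ to the plane with $\|f\|_{H^1(\mathbb{R}^2)}\leq C\|f\|_V$. Let $N=\e^{2\lambda}$ and write $f=f_1+f_2$, where the Fourier transform of $f_1$ is the restriction of $\widehat f$ to $\{|k|\leq N\}$. The Cauchy-Schwarz inequality gives
$$
\|f_1\|_{L^\infty(\mathbb{R}^2)}^2
\leq C\|f\|_V^2\int_{|k|\leq N}\frac{\d k}{1+|k|^2}\leq C\lambda\|f\|_V^2,
$$
and Ladyzhenskaya's inequality gives
$$
\|f_2\|_{L^4(\mathbb{R}^2)}^2
\leq C\|f_2\|_{L^2(\mathbb{R}^2)}\|\nabla f_2\|_{L^2(\mathbb{R}^2)}
\leq CN^{-1}\|f\|_V^2 .
$$
The claim follows from $\|fg\|\leq\|f_1\|_{L^\infty(\Omega)}\|g\|+\|f_2\|_{L^4(\Omega)}\|g\|_{L^4(\Omega)}$ and $V\subset L^4(\Omega)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} H. Abels,
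\emph{On a diffuse interface model for two-phase flows of viscous, incompressible fluids with matched densities},
Arch. Ration. Mech. Anal. \textbf{194} (2009), 463--506.

\bibitem{B} F. Boyer,
\emph{Mathematical study of multi-phase flow under shear through order parameter formulation},
Asymptot. Anal. \textbf{20} (1999), 175--212.

\bibitem{BF} F. Boyer, P. Fabrie,
\emph{Mathematical Tools for the Study of the Incompressible Navier-Stokes Equations and Related Models},
Springer, New York, 2013.

\bibitem{BG} H. Brezis, T. Gallouet,
\emph{Nonlinear Schr\"odinger evolution equations},
Nonlinear Anal. \textbf{4} (1980), 677--681.

\bibitem{Chen} L. Chen,
\emph{Global well-posedness for a two-dimensional Navier-Stokes-Cahn-Hilliard-Boussinesq system with singular potential},
arXiv:2307.09687.

\bibitem{CW} L. Chen, H. Wu,
\emph{Global weak solutions of a Navier-Stokes-Cahn-Hilliard system for incompressible two-phase flows with thermo-induced Marangoni effects},
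Adv. Differential Equations \textbf{31} (2026), 989--1046.

\bibitem{GGW} A. Giorgini, M. Grasselli, H. Wu,
\emph{On the mass-conserving Allen-Cahn approximation for incompressible binary fluids},
J. Funct. Anal. \textbf{283} (2022), 109631.

\bibitem{GMT} A. Giorgini, A. Miranville, R. Temam,
\emph{Uniqueness and regularity for the Navier-Stokes-Cahn-Hilliard system},
SIAM J. Math. Anal. \textbf{51} (2019), 2535--2574. Statements are numbered as in arXiv:1810.11554.

\bibitem{GPV} M.E. Gurtin, D. Polignone, J. Vi\~nals,
\emph{Two-phase binary fluids and immiscible fluids described by an order parameter},
Math. Models Methods Appl. Sci. \textbf{6} (1996), 815--831.

\bibitem{He} J. He,
\emph{Global weak solutions to a Cahn-Hilliard-Navier-Stokes system with chemotaxis and singular potential},
arXiv:2002.00159.

\bibitem{HH} P.C. Hohenberg, B.I. Halperin,
\emph{Theory of dynamic critical phenomena},
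Rev. Mod. Phys. \textbf{49} (1977), 435--479.

\bibitem{LT} J. Li, E.S. Titi,
\emph{A tropical atmosphere model with moisture: global well-posedness and relaxation limit},
Nonlinearity \textbf{29} (2016), 2674--2714.

\bibitem{LTX} J. Li, E.S. Titi, Z. Xin,
\emph{On the uniqueness of weak solutions to the Ericksen-Leslie liquid crystal model in $\mathbb{R}^2$},
Math. Models Methods Appl. Sci. \textbf{26} (2016), 803--822.

\bibitem{Temam} R. Temam,
\emph{Navier-Stokes Equations: Theory and Numerical Analysis},
AMS Chelsea, Providence, 2001.

\bibitem{Y} V.I. Yudovich,
\emph{Non-stationary flow of an ideal incompressible liquid},
USSR Comput. Math. Math. Phys. \textbf{3} (1963), 1407--1456.

\end{thebibliography}

\end{document}
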